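\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KW}{\operatorname{KW}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Complexes on nine vertices and small $3$-manifolds]{Fundamental groups of complexes on nine vertices and small triangulations of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

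\begin{abstract}
The fundamental groups of simplicial complexes with at most $8$ vertices were classified by Govc, Marzantowicz, Michalak and Pave\v{s}i\'c. We prove that nontrivial perfect groups and groups of closed aspherical $3$-manifolds, which are absent from their list, do not occur on $9$ vertices either. For perfect groups this is optimal, and it confirms their expectation that the Karoubi--Weibel invariant of $\SL(2,5)$ is $10$.

We then show that nontrivial homology $3$-spheres and closed aspherical $3$-manifolds cannot be triangulated with fewer than $15$ vertices. For aspherical manifolds the bound is attained. For the Poincar\'e sphere it improves the known bound $13$ and is one less than the value conjectured by Bj\"orner and Lutz.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Karoubi--Weibel invariant} $\KW(G)$ of a finitely presented group $G$ is the least number of vertices of a connected simplicial complex with fundamental group $G$, see \cite{Babenko-M}. D.~Govc, W.~Marzantowicz, {\L}.~P.~Michalak and P.~Pave\v{s}i\'c \cite{GMMP} determined by computer, up to free factors, all groups with $\KW(G)\le 8$. Their enumeration does not reach $9$ vertices. They singled out perfect groups as the class to be studied next, and they expected the binary icosahedral group $\SL(2,5)$ to need $10$ vertices. Our first result settles this.\\[2mm]
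{\bf Theorem \ref{thm:n=9}} \emph{Let $G$ be a nontrivial finitely presented perfect group, or the fundamental group of a closed aspherical $3$-manifold. Then $\KW(G)\ge 10$. Equality holds for $G=\SL(2,5)$.}

\medskip

The interest in perfect groups comes from the conjecture of A.~Bj\"orner and F.~H.~Lutz \cite[Conjecture 6]{Bjorner-Lutz} that their $16$-vertex triangulation of the Poincar\'e homology sphere is vertex-minimal. Deleting the vertices of a tetrahedron turns Theorem \ref{thm:n=9} into the lower bound $14$. A global counting argument gains one more vertex.\\[2mm]
{\bf Theorem \ref{thm:15}} \emph{Let $M$ be a closed $3$-manifold that is either aspherical or a homology sphere different from $S^3$. Then every triangulation of $M$ has at least $15$ vertices.}

\medskip

The number $15$ cannot be increased in this statement, because the $3$-torus has a $15$-vertex triangulation \cite{Kuehnel-Lassmann}. For the Poincar\'e sphere the theorem leaves two possible values of the minimum, $15$ and $16$. We do not decide between them, so the Bj\"orner--Lutz conjecture remains open. The full list of groups on $9$ vertices also remains unknown.

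\subsection{Prior work.}

For nontrivial homology $3$-spheres, the lower bound $11$ is a consequence of results of D.~W.~Walkup \cite{Walkup}. B.~Bagchi and B.~Datta \cite{Bagchi-Datta} raised it to $12$, and \cite[Theorem 4.13]{GMMP} gives $13$. The same paper obtains $14$ for triangulations that admit a bistellar flip. Both \cite{Bagchi-Datta} and \cite{GMMP} study the subcomplex spanned by the vertices outside a facet, and so do we.

For the $3$-torus, G.~Lim \cite{Lim} excluded $13$ vertices. He deletes a tetrahedron and one further vertex, and compares the deficiency of $\ZZ^3$ with that of the groups on $8$ vertices. Our Lemmas \ref{lem:one-relator} and \ref{lem:two-components} follow this idea. S.~Lee, G.~Lim and E.~Nevo \cite{LLN} then proved that the $3$-torus needs $15$ vertices, by averaging the Euler characteristic over all induced subcomplexes on $7$ vertices. Their argument uses that the first Betti number is $3$. Theorem \ref{thm:15} extends their bound to all closed aspherical $3$-manifolds, whatever their homology.

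\subsection{Our contributions.}

Instead of enumerating complexes, we study the graph formed by the edges that lie in at least three triangles, as in the theory of spines \cite{Matveev}. On $9$ vertices this graph leads either to a quotient of the trefoil group by short relators, or to a presentation with at most four relators of length three. Counting such triangular relators goes back to T.~Delzant \cite{Delzant}. Both kinds of groups can be analyzed by hand.

For manifolds we use an average, as in \cite{LLN}, but we average the number of true vertices of a spine. Each vertex of a $14$-vertex triangulation gives a spine. The results on $8$ and $9$ vertices restrict the triangulation so much that one of these spines has at most four true vertices, which is too few for the manifolds in question.

Our proofs need no new computation. They do rely on two earlier computer-assisted results, stated as Theorems \ref{thm:GMMP} and \ref{thm:census}.

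\subsection{Organization of the paper.}

Section \ref{sec:groups} fixes the notation and contains the group theory. Section \ref{sec:8} describes the complexes on $8$ vertices that carry the trefoil group. Theorem \ref{thm:n=9} is proved in Section \ref{sec:9}, and Theorem \ref{thm:15} in Section \ref{sec:14}. Section \ref{sec:applications} collects some consequences.

\section{Groups with short presentations}\label{sec:groups}

\subsection{Basic facts and notions}

All complexes are finite, and simplicial unless stated otherwise. For a set $A$ of vertices, $X[A]$ is the subcomplex of $X$ induced on $A$, and $X-A$ is the subcomplex induced on the remaining vertices. The complement of $X[A]$ deformation retracts onto $X-A$.

The points whose barycentric coordinates on $A$ add up to $\frac12$ form the \emph{slice} between $X[A]$ and $X-A$. If $X$ is connected, van Kampen's theorem expresses $\pi_1(X)$ as the fundamental group of a graph of groups. The vertex groups are the images in $\pi_1(X)$ of the groups of the components of $X[A]$ and $X-A$. The edge groups are the images of the groups of the components of the slice.

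We write $f_i$ for the number of $i$-simplices. The \emph{degree} $d(e)$ of an edge is the number of triangles that contain it. For a vertex $v$ of a $2$-complex $X$ put $\beta(v)=1-\chi(\lk v)$, so that $\chi(X-v)=\chi(X)-\beta(v)$. Both sums below equal $3f_2-2f_1$, and hence
\begin{equation}\label{eq:euler}
\sum_e\big(d(e)-2\big)=\sum_v\big(\beta(v)-1\big)=f_1-3f_0+3\chi(X).
\end{equation}

Let $F_r$ be the free group of rank $r$, and let $B_3=\langle a,b\mid a^2=b^3\rangle$ be the trefoil group. We write $BS(1,j)=\langle b,t\mid tbt^{-1}=b^j\rangle$. Thus $BS(1,1)=\ZZ^2$, and $BS(1,-1)$ is the group of the Klein bottle.

\begin{theorem}[{\cite[Proposition 3.4, Corollary 3.7, Theorems 3.10 and 4.8]{GMMP}}]\label{thm:GMMP}
Let $Y$ be a connected complex on $n$ vertices.
\begin{itemize}
\item If $n\le5$, then $\pi_1(Y)$ is free. If $n\le 6$, it is free or $\ZZ_2$.
\item If $n\le7$, then $\pi_1(Y)$ is $F_r$, $\ZZ_2\ast F_r$ or $\ZZ^2$.
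\item If $n\le8$, then $\pi_1(Y)\cong H\ast F_r$, where $H$ is one of $1$, $\ZZ_2$, $\ZZ_3$, $\ZZ_4$, $BS(1,\pm1)$, $B_3$.
\end{itemize}
\end{theorem}

A connected $2$-complex is \emph{reduced} if all its edges have degree at least $2$ and all its vertex links are connected.

\begin{lemma}\label{lem:reduced}
Let $X$ be a connected $2$-complex on at most $9$ vertices whose fundamental group is nontrivial and has no free factor $\ZZ$. Then $X$ has a reduced subcomplex that contains no $2$-sphere and whose inclusion induces an isomorphism on $\pi_1$.
\end{lemma}

\begin{proof}
Take a minimal connected subcomplex $X_0$ whose inclusion induces an isomorphism on $\pi_1$. An edge of degree $1$ could be collapsed, and a triangle of a $2$-sphere could be deleted, so neither exists.

Suppose that the link of a vertex is disconnected. Since there is no free factor $\ZZ$, the complex $X_0$ is a wedge of two proper subcomplexes at this vertex. One of them has at most $5$ vertices, so its group is free and therefore trivial. It can be discarded, contrary to minimality. Finally, a connected complex with connected links and an edge of degree $0$ is a single edge.
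\end{proof}

\subsection{A class of groups}

Let $\GG$ be the class consisting of all nontrivial finitely presented perfect groups and all fundamental groups of closed aspherical $3$-manifolds. We refer to these as the \emph{perfect case} and the \emph{aspherical case}.

In the aspherical case $G$ is torsion-free and has cohomological dimension $\cd G=3$. Its subgroups of infinite index are groups of open aspherical $3$-manifolds, so they have $\cd\le2$.

\begin{lemma}\label{lem:class}
Let $G\in\GG$.
\begin{itemize}
\item[(a)] Every connected $2$-dimensional CW complex with group $G$ has $\chi\ge1$. In particular, no presentation of $G$ has more generators than relators.
\item[(b)] $G$ has no free factor $\ZZ$.
\item[(c)] $G$ is not a quotient of $BS(1,\pm1)$ or $BS(1,\pm2)$, and it is not a solvable virtually cyclic group.
\item[(d)] $G$ is not the fundamental group of a finite graph of cyclic groups.
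\end{itemize}
\end{lemma}

\begin{proof}
In the perfect case (a)--(c) hold because $H_1(G)=0$ and $G$ is not solvable. In (d) the graph would be a tree. The vertex groups of a tree of abelian groups inject into the abelianization of its fundamental group, since a pushout of two injections of abelian groups contains both factors. So all vertex groups would be trivial.

In the aspherical case, let $X$ be a complex as in (a). Then $H_2(X;\ZZ_2)$ maps onto $H_2(G;\ZZ_2)$, which by Poincar\'e duality has the same dimension as $H_1(X;\ZZ_2)$. This gives (a). A splitting as in (b) or (d) would imply $\cd G\le2$. A torsion-free group as in (c) is cyclic or one of the four groups $BS(1,j)$, so it also has $\cd\le2$.
\end{proof}

Call an element of $B_3=\langle a,b\mid a^2=b^3\rangle$ \emph{short} if it is conjugate to
\[
a^{i_1}b^{j_1}a^{i_2}b^{j_2}a^{i_3}b^{j_3}a^{i_4}b^{j_4}
\]
for some integer exponents, which may be zero. The next lemma rests on the first few one-relator quotients of the modular group. These are well known \cite{CHN}, and we include the verification.

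\begin{lemma}\label{lem:short}
The quotient $H$ of $B_3$ by the normal closure of a set of short elements does not belong to $\GG$.
\end{lemma}

\begin{proof}
Suppose first that all these elements lie in the centre $\langle a^2\rangle$. Then $H$ maps onto $\ZZ_2\ast\ZZ_3$, so it is not perfect. Moreover, either $H=B_3$, or $a$ is a nontrivial element of finite order. Hence $H\notin\GG$.

Otherwise one of the elements, say $w$, is nontrivial in $\ZZ_2\ast\ZZ_3$. By Lemma \ref{lem:class}(c) it suffices to show that $Q=\langle a,b\mid a^2,b^3,w\rangle$ is finite and solvable. Up to conjugation, $w$ is $a$, or $b^{\pm1}$, or $ab^{\varepsilon_1}\cdots ab^{\varepsilon_k}$ with $1\le k\le4$ and $\varepsilon_i=\pm1$. In the first two cases, and for $k=1$, the group $Q$ is finite cyclic. Put $c=aba$. The subgroup $N=\langle b,c\rangle$ has index at most $2$ in $Q$.
\begin{itemize}
\item If $k=2$, then $c=b^{\pm1}$ and $|N|\le3$.
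\item If $k=3$ and all signs agree, then $Q\cong A_4$. If they do not agree, then $w$ is conjugate to $c^{\varepsilon}\cdot b^{\varepsilon}ab^{-\varepsilon}$. Thus $a$ is conjugate to $c^{-\varepsilon}$, which forces $Q=1$.
\item If $k=4$, then $w=c^{\varepsilon_1}b^{\varepsilon_2}c^{\varepsilon_3}b^{\varepsilon_4}$. If $\varepsilon_1=\varepsilon_3$ and $\varepsilon_2=\varepsilon_4$, then $N$ is a quotient of $A_4$. Otherwise one of $\langle b\rangle$, $\langle c\rangle$ normalizes the other, and $|N|\le9$.\qedhere
\end{itemize}
\end{proof}

\subsection{Balanced presentations}

Consider a presentation of $G\in\GG$ that is \emph{balanced}, that is, has as many generators as relators. By Lemma \ref{lem:class}(a) no relator is freely trivial. In the perfect case the matrix of exponent sums has determinant $\pm1$. We use two \emph{eliminations}.
\begin{itemize}
\item If a relator is a power $x^k$ of a generator, then $x=1$ in $G$, because either $G$ is torsion-free or $k$ divides $1$. We erase this relator and all occurrences of $x$.
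\item If a relator is $x^{\pm1}y^{\pm1}$ with $x\ne y$, we use it to substitute for $x$ and erase it.
\end{itemize}
Each gives a balanced presentation of $G$ with one generator fewer, and no relator becomes longer. Occurrences of $x^{-1}$ are always counted as occurrences of $x$.

\begin{lemma}\label{lem:two-generators}
Let $G=\langle x,y\mid r,s\rangle$. Suppose that $r$ has length at most $4$, or that $r$ has length $5$ and each generator occurs at most four times in $s$. Then $G\notin\GG$.
\end{lemma}

\begin{proof}
Suppose that $G\in\GG$. We may assume that $r$ is cyclically reduced and contains $y$ at most twice. The word $r$ is not a power of an element of a basis of $F_2$, for otherwise $G$ would be cyclic. So $y$ occurs exactly twice.

Up to cyclic permutation and inversion, $r$ is $yx^iy^{-1}x^j$ with $i,j\neq0$, or $yx^iyx^j$. In both cases $|i|+|j|\le3$. The first form contradicts Lemma \ref{lem:class}(c). In the second put $a=yx^i$, so that $r=a^2x^{j-i}$. If $|j-i|\le1$, this is a power of a basis element. If $|j-i|=2$, it defines $BS(1,-1)$. Hence $|j-i|=3$, and $r$ has length $5$ and reads $a^2=b^3$ with $b=x^{\pm1}$. Then $s$ is short, which contradicts Lemma \ref{lem:short}.
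\end{proof}

\begin{proposition}\label{prop:four-triangles}
No group in $\GG$ has a balanced presentation with at most four generators in which all relators have length at most $3$.
\end{proposition}

\begin{proof}
Take such a presentation of $G\in\GG$ with the least number $m$ of generators. No elimination is possible, even after cyclic reduction. So every relator is either a \emph{triple}, involving three different generators, or a relation $x^2=y^{\pm1}$ with $x\ne y$. We draw the latter as an arrow $x\to y$. We make three observations.

First, at most one arrow leaves each generator. Otherwise we could replace one of two such relators by a relator of length $2$.

Second, there is no oriented cycle. The $j\ge2$ generators and relators of such a cycle present a cyclic group of order $2^j\pm1\ge3$. In the perfect case this order would divide the determinant. In the aspherical case the $j$ generators would be trivial, and we could erase them together with the $j$ relators.

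It follows that the arrows form a forest on the $m$ generators. Its number of trees equals the number $k$ of triples. In particular $k\ge1$ and $m\ge3$.

Third, every generator $x$ lies in a triple or is the head of an arrow. Suppose not. By Lemma \ref{lem:class}(b), $x$ then occurs in exactly one relator, which is $x^2=y^{\pm1}$. So $G$ maps onto $\ZZ_2$, and we are in the aspherical case. We have $G=H\ast_{\langle y\rangle}\langle x\rangle$, where $H$ is given by the other generators and relators. Either $H=\langle y\rangle$ and $G$ is cyclic, or $H$ has infinite index and $\cd G\le2$. Both are impossible.

{\bf Case 1:} two triples involve different sets of generators. Then $m=4$, and these sets are $\{a,b,c\}$ and $\{a,b,d\}$. The two triples express $c$ and $d$ as words containing each of $a$, $b$ once. After substitution, each of the other two relators contains each of $a$, $b$ at most three times. At most one arrow joins $c$ and $d$, so one of these two relators originally involved $a$ or $b$. It now has length at most $5$. This contradicts Lemma \ref{lem:two-generators}.

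{\bf Case 2:} all triples involve the same set $\{a,b,c\}$. If there is a fourth generator $d$, then it is the head of an arrow. Hence any two of $a,b,c$ generate $G$. Since $G$ is not cyclic, no arrow joins two of them.

If $k\ge2$, we substitute for $d$ (if present) and for $c$. A second triple becomes a relator of length at most $4$, contrary to Lemma \ref{lem:two-generators}. If $k=1$, the arrows form a tree, so $m=4$ and $d$ is joined to each of $a,b,c$. If one arrow is $d\to c$, say, then another is $a\to d$, so $c=a^{\pm4}$ and $G$ is cyclic. Thus all three arrows point to $d$. Then $d$ is central and $G/\langle d\rangle$ is a quotient of $\ZZ_2\times\ZZ_2$, contrary to Lemma \ref{lem:class}(c).
\end{proof}

\section{Complexes on $8$ vertices}\label{sec:8}

None of the groups in Theorem \ref{thm:GMMP} belongs to $\GG$. Only one of them can be brought into $\GG$ by a single relation.

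\begin{lemma}\label{lem:one-relator}
Let $Y$ be a connected complex on at most $8$ vertices. If adding one relation to $\pi_1(Y)$ gives a group in $\GG$, then $\pi_1(Y)\cong B_3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:class}(a), $\pi_1(Y)$ has no presentation with at least two more generators than relators. By Theorem \ref{thm:GMMP} it is therefore cyclic, $BS(1,\pm1)$, $\ZZ_m\ast\ZZ$ with $2\le m\le4$, or $B_3$. Lemma \ref{lem:class}(c) excludes the first two possibilities. The torsion-free quotients of $\ZZ_m\ast\ZZ$ are cyclic, and one relation cannot kill its abelianization.
\end{proof}

\begin{lemma}\label{lem:band}
Let $Y$ be a reduced complex on at most $8$ vertices with $\chi(Y)=0$ and $H_2(Y;\ZZ_2)=0$. Then $Y$ has $8$ vertices and $24+\ell$ edges, where $\ell\in\{3,4\}$. It is obtained from a cycle $\Gamma$ of $\ell$ edges by attaching an annulus or a M\"obius band $F$ along its boundary.

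Moreover, $\pi_1(Y)\not\cong\ZZ_3\ast\ZZ$. If $\pi_1(Y)\cong B_3$, then $F$ is a M\"obius band whose boundary winds three times around $\Gamma$.
\end{lemma}

\begin{proof}
The edges of odd degree form the mod $2$ boundary of the sum of all triangles. This is a nonzero $1$-cycle $\Gamma$, so it has at least three edges. By \eqref{eq:euler}, the sum of the numbers $d(e)-2$ is $f_1-3f_0$. This is at most $0$ for $f_0\le7$ and at most $4$ for $f_0=8$. Hence $f_0=8$, and $\Gamma$ is a simple cycle of length $\ell\in\{3,4\}$. Its edges have degree $3$, all other edges have degree $2$, and $f_1=24+\ell$.

Since the links are connected, cutting $Y$ along $\Gamma$ gives a compact surface $F$ with $3\ell$ boundary edges and $\chi(F)=0$. The group $H_2(F,\partial F;\ZZ_2)\cong H_2(Y,\Gamma;\ZZ_2)$ injects into $H_1(\Gamma;\ZZ_2)$. So $F$ is connected, and it is an annulus or a M\"obius band.

For an annulus, $\pi_1(Y)=\langle b,t\mid tb^it^{-1}=b^j\rangle$, where the winding numbers satisfy $|i|,|j|\le2$ and $|i|+|j|\le3$. This group is $F_2$, $\ZZ_2\ast\ZZ$ or solvable. For a M\"obius band, $\pi_1(Y)=\langle a,b\mid a^2=b^j\rangle$ with $0\le j\le3$. These four groups are $\ZZ_2\ast\ZZ$, $\ZZ$, $BS(1,-1)$ and $B_3$.
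\end{proof}

\begin{proposition}\label{prop:trefoil}
Let $Y$ be a connected $2$-complex on at most $8$ vertices with $\chi(Y)=0$ and $\pi_1(Y)\cong B_3$. Then $Y$ has $8$ vertices and at least $27$ edges. Moreover, there are a set $T$ of three vertices and an identification $\pi_1(Y)=B_3$ with the following property: every closed edge path that visits vertices of $T$ at most four times in total represents a short element.
\end{proposition}

In particular, every simple cycle in $Y$ represents a short element.

\begin{proof}
Since $H_1(Y)=\ZZ$ and $\chi(Y)=0$, we have $H_2(Y;\ZZ_2)=0$. The reduced subcomplex $Y_0$ given by Lemma \ref{lem:reduced} therefore satisfies the hypotheses of Lemma \ref{lem:band}. So $Y_0=\Gamma\cup F$ with a M\"obius band $F$.

If $\ell=4$, the graph of $Y_0$ is complete, and we let $x$ be any vertex outside $\Gamma$. If $\ell=3$, exactly one edge $xy$ is missing, and we may assume that $x\notin\Gamma$. In both cases $x$ has three neighbours outside $\Gamma$, and they are pairwise adjacent. The link of $x$ is a cycle of length at least $6$, so two of these neighbours $z_1,z_2$ are not adjacent in it. Thus $T=\{x,z_1,z_2\}$ induces in $Y_0$ a simple closed curve that lies in the interior of $F$.

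This curve does not separate $Y_0$, because $Y_0-T$ is connected. A two-sided curve in a M\"obius band cuts off a piece that misses the boundary. So our curve is one-sided, and it is isotopic to the core of $F$. Consequently $\pi_1(Y_0)=\langle a,b\mid a^2=b^3\rangle$, where $a$ generates $\pi_1(Y_0[T])$, $b$ generates $\pi_1(Y_0-T)$, and the slice between these subcomplexes is a single circle. A closed edge path in $Y_0$ that enters $T$ from outside at most four times is therefore short.

It remains to consider paths that use the edge $xy$, in case it belongs to $Y$. This edge then lies in a triangle $xyz$ of $Y$, since $\pi_1(Y_0)\to\pi_1(Y)$ is onto. We replace it by the path $x,z,y$. As $x\in T$ and $y\notin T$, this does not change the number of times a path enters $T$.
\end{proof}

\section{Complexes on $9$ vertices}\label{sec:9}

\subsection{Euler characteristic one}

\begin{proposition}\label{prop:chi=1}
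There is no reduced complex $X$ on $9$ vertices with $\chi(X)=1$ and $\pi_1(X)\in\GG$.
\end{proposition}

\begin{proof}
Suppose that $X$ is such a complex, and put $G=\pi_1(X)$. Since $X$ is reduced, $\beta(v)\ge1$ for all $v$. If $\beta(v)=1$, then the link of $v$ is a simple cycle, $X-v$ is connected with $\chi(X-v)=0$, and $G$ is obtained from $\pi_1(X-v)$ by killing this cycle. By Lemma \ref{lem:one-relator} and Proposition \ref{prop:trefoil}, $G$ is the quotient of $B_3$ by a short element. This contradicts Lemma \ref{lem:short}.

Hence $\beta(v)\ge2$ for all $v$. The graph $\Gamma$ of edges of degree at least $3$ thus passes through every vertex, and \eqref{eq:euler} gives
\begin{equation}\label{eq:excess}
9\le\sum_e\big(d(e)-2\big)=f_1-24\le12.
\end{equation}
In particular, at most three of the $36$ possible edges are missing.

We claim that $\Gamma$ is connected. Otherwise we can split the vertices into nonempty sets $A$, $B$ with no edge of $\Gamma$ between them. Every component of $X[A]$ or $X[B]$ has at least two vertices. Two components on the same side would account for four missing edges. So $X[A]$ and $X[B]$ are connected, and each has at most $7$ vertices. All edges between $A$ and $B$ have degree $2$, so the slice consists of $s\ge1$ circles, and
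\[
\chi(X[A])+\chi(X[B])=1.
\]
Neither subcomplex has larger Euler characteristic than a presentation complex of its fundamental group. Otherwise, replacing it by that presentation complex would contradict Lemma \ref{lem:class}(a). By Theorem \ref{thm:GMMP} both Euler characteristics are therefore at most $1$, say $\chi(X[A])=1$ and $\chi(X[B])=0$. For the same reason, $\pi_1(X[A])$ is $1$ or $\ZZ_2$, and $\pi_1(X[B])$ is cyclic, $\ZZ_2\ast\ZZ$ or $\ZZ^2$.

In the aspherical case a factor $\ZZ_2$ maps trivially to $G$. In the perfect case such a factor does not occur, because $X$ is acyclic and so its subcomplexes have no mod $2$ cycles in dimension two. Thus $X[A]$ has trivial image in $G$, and the image $H$ of $\pi_1(X[B])$ is a quotient of $\ZZ^2$. We get $G\cong H\ast F_{s-1}$, contrary to Lemma \ref{lem:class}(b),(c). This proves the claim.

Choose a spanning tree of $X$ inside $\Gamma$. The remaining edges and the triangles give a balanced presentation of $G$ with relators of length at most $3$. The generator $e$ occurs $d(e)\ge2$ times in it. Define the \emph{excess} of a presentation as the sum, over all generators, of the number of occurrences minus $2$. The eight edges of the tree have degree at least $3$, so by \eqref{eq:excess} the excess is at most $4$.

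Now eliminate relators of length at most $2$ for as long as possible, without performing any free cancellation. The first elimination does not change the number of occurrences of the other generators. The second merges two generators with $p$ and $q$ occurrences into one with $p+q-2$ occurrences. So every generator continues to occur at least twice, and the excess does not increase. We end with $m$ generators and $m$ relators of length $3$. The excess is then $3m-2m=m$, so $m\le4$. This contradicts Proposition \ref{prop:four-triangles}.
\end{proof}

\subsection{The general case}

We first show that $10$ vertices suffice for $\SL(2,5)$. An example of this size goes back to Bj\"orner and Lutz \cite{Bjorner-Lutz}. The following description needs no computation.

\begin{example}\label{ex:ten}
The $2$-skeleton of the Poincar\'e dodecahedral space consists of the complete graph on five vertices and six pentagons, each attached along a cycle through all five vertices. Subdividing each pentagon at its centre gives an acyclic complex $X$ on $11$ vertices with group $\SL(2,5)$.

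Fix one of the five original vertices, say $v$. Let $D$ consist of the $5$-simplex on the six centres together with four tetrahedra. Each tetrahedron is spanned by an original vertex $x\ne v$ and the centres of the three pentagons containing $vx$. Then $D$ is contractible. Since no two centres are adjacent in $X$, we have $D\cap(X-v)=\lk v$. Hence $(X-v)\cup D$ is a complex on $10$ vertices homotopy equivalent to $X$.
\end{example}

\begin{theorem}\label{thm:n=9}
Let $G$ be a nontrivial finitely presented perfect group, or the fundamental group of a closed aspherical $3$-manifold. Then $\KW(G)\ge 10$. Equality holds for $G=\SL(2,5)$.
\end{theorem}

\begin{proof}
By Example \ref{ex:ten} only the inequality remains. Suppose that $G=\pi_1(X)$ for a connected $2$-complex $X$ on at most $9$ vertices. By Lemma \ref{lem:reduced} we may assume that $X$ is reduced and contains no $2$-sphere. It has $9$ vertices by Theorem \ref{thm:GMMP}, and $\chi(X)\ge2$ by Lemma \ref{lem:class}(a) and Proposition \ref{prop:chi=1}. Three vertices can only carry a cyclic group, so Lemma \ref{lem:class}(d) implies:
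\begin{itemize}
\item[$(\ast)$] for every set $A$ of six vertices, some component of $X[A]$ has noncyclic image in $G$.
\end{itemize}

{\bf Step 1:} deleting triangles. Put $P=0$ in the perfect case and $P=H_2(G;\ZZ_2)$ in the aspherical case. Call a mod $2$ cycle \emph{null} if it lies in the kernel of the natural surjection $H_2(X;\ZZ_2)\to P$. Since $\dim P=\dim H_1(X;\ZZ_2)$, the null cycles form a space of dimension $\chi(X)-1$. Deleting a triangle of a null cycle lowers both this dimension and $\chi$ by one. We thus obtain a subcomplex $X_1$ with the same graph as $X$, with $\chi(X_1)=2$, and with exactly one nonzero null cycle. Let $Z$ be its support.

We claim that $Z$ has at least $7$ vertices. Suppose not. Then $Z$ is connected and its group is free or $\ZZ_2$, so all its mod $2$ cycles of dimension two are null. Hence $H_2(Z;\ZZ_2)=\ZZ_2$ and $\chi(Z)\le2$. All edges of $Z$ have even degree. Its links are connected, since each of their components has at least three vertices. Apply \eqref{eq:euler} to $Z$.
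\begin{itemize}
\item If all degrees are $2$, then $Z$ is a closed surface other than the sphere. It must be the projective plane with $6$ vertices and $15$ edges.
\item Otherwise $f_1\ge3f_0-3\chi(Z)+2$, which forces $f_0=6$, $\chi(Z)=2$ and $f_1\ge14$. Then $H_1(Z;\ZZ_2)=0$, so $Z$ is simply connected, and it misses at most one edge.
\end{itemize}
In both cases the vertex set of $Z$ violates $(\ast)$. This proves the claim.

By \eqref{eq:euler}, in $X_1$ we have $\sum_v(\beta(v)-2)=f_1-30\le6$. So either some vertex has $\beta\le1$, or some vertex of $Z$ has $\beta\le2$. Deleting a triangle lowers $\beta$ by one at its three vertices. We may therefore delete one triangle of $Z$ so that the resulting complex $X_2$ has a vertex $v$ with $\beta(v)\le1$.

Put $Y=X_2-v$. Then $\chi(Y)\ge0$, and $Y$ has no nonzero null cycle. It has the same graph as $X-v$, and the link of $v$ in $X$ is connected. Hence $Y$ is connected, and $G$ is obtained from $\pi_1(Y)$ by killing a set of simple cycles. These are the boundaries of the omitted triangles of $X-v$ and the simple cycles in the link of $v$ in $X$.

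{\bf Step 2:} the group of $Y$. Write $\pi_1(Y)=H\ast F_r$ as in Theorem \ref{thm:GMMP}. We claim that $H_2(Y;\ZZ_2)=0$. This is clear in the perfect case. In the aspherical case $H_2(Y;\ZZ_2)$ injects into $P$ through $H_2(H;\ZZ_2)$, and a finite $H$ maps trivially to $G$. So $H_2(Y;\ZZ_2)$ can be nonzero only if $H=BS(1,\pm1)$, and it is then $1$-dimensional. In that case $\chi(Y)\ge0$ gives $r=0$, contrary to Lemma \ref{lem:class}(c).

It follows that $\dim H_1(Y;\ZZ_2)\le1$. As $G$ is not cyclic, $\pi_1(Y)$ is $B_3$ or $\ZZ_3\ast\ZZ$, and $\chi(Y)=0$. The first possibility is excluded by Proposition \ref{prop:trefoil} and Lemma \ref{lem:short}.

{\bf Step 3:} the case $\pi_1(Y)\cong\ZZ_3\ast\ZZ$. Now $H_2(Y;\ZZ_3)\ne0$. Let $W\subset Y$ be a minimal subcomplex with this property. It is connected, it has no cut vertex, and its edges have degree at least $2$. Since $H_2(W;\ZZ_2)=0$, the group $H_1(W)$ has $3$-torsion. By Theorem \ref{thm:GMMP}, $W$ has $8$ vertices and $\pi_1(W)\cong\ZZ_3\ast F_q$, so $\chi(W)=1-q$. As in Lemma \ref{lem:band}, at least three edges of $W$ have odd degree. By \eqref{eq:euler}, $W$ has at least $24+3q$ edges. Hence $q\le1$.

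Suppose that $q=1$. By Lemma \ref{lem:band}, $W$ is not reduced, so some vertex $u$ has a disconnected link. Splitting $u$ into two vertices gives a connected complex $W'$ with $\pi_1(W)\cong\pi_1(W')\ast\ZZ$. Thus $\pi_1(W')\cong\ZZ_3$. At most one edge of $Y$ lies outside $W$. So we can remove $u$ and one more vertex from $Y$ in such a way that all remaining edges lie in $W-u\subset W'$. The six remaining vertices violate $(\ast)$.

Suppose that $q=0$. As long as some triangle of $Y$ has exactly one edge outside $W$, add this triangle and edge to $W$. This preserves $\pi_1(W)\cong\ZZ_3$. Let $E$ be the set of edges of $Y$ that are still outside $W$, so $|E|\le4$. Since $H_1(Y,W;\QQ)\cong\QQ$, at least $|E|-1$ triangles of $Y$ contain an edge of $E$. Each of these triangles contains at least two edges of $E$.

If a graph with at most four edges has no vertex cover of size two, then it contains three disjoint edges or is the disjoint union of a $3$-cycle and an edge. If $E$ were such a graph, at most $|E|-2$ triples of vertices would contain two of its edges. So two vertices cover $E$, and the other six vertices of $Y$ violate $(\ast)$.
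\end{proof}

\section{Three-manifolds on $14$ vertices}\label{sec:14}

\begin{theorem}\label{thm:15}
Let $M$ be a closed $3$-manifold that is either aspherical or a homology sphere different from $S^3$. Then every triangulation of $M$ has at least $15$ vertices.
\end{theorem}

The proof occupies this section. The group $G=\pi_1(M)$ belongs to $\GG$; for homology spheres this uses the Poincar\'e conjecture. Subdividing a tetrahedron adds one vertex, so we assume throughout that $K$ is a triangulation of $M$ with exactly $14$ vertices. Links are taken in $K$ unless a subscript says otherwise. Vertex links are $2$-spheres, and the link of an edge $e$ is a cycle of length $d(e)$.

We recall Matveev's complexity. A compact $2$-dimensional polyhedron is \emph{almost simple} if the link of each point embeds in the complete graph $K_4$. A point whose link is all of $K_4$ is a \emph{true vertex}. A \emph{spine} of $M$ is a subpolyhedron onto which $M$ with an open ball removed collapses. The \emph{complexity} $c(M)$ is the least number of true vertices of an almost simple spine.

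\begin{theorem}[{\cite{Matveev, Amendola-Martelli}; see also \cite[Sections 1 and 3]{Martelli}}]\label{thm:census}
Complexity is additive under connected sums. Every closed $P^2$-irreducible $3$-manifold of complexity at most $5$ is a spherical space form. The Poincar\'e sphere has complexity $5$.
\end{theorem}

Closed aspherical $3$-manifolds are $P^2$-irreducible, and so are the prime summands of a homology sphere. The only nontrivial homology sphere among the spherical space forms is the Poincar\'e sphere. Therefore
\begin{equation}\label{eq:c5}
c(M)\ge5.
\end{equation}

\subsection{Local structure}

For each tetrahedron $\tau$, the complex $K-\tau$ is a deformation retract of the complement of a ball in $M$. So it has $10$ vertices and fundamental group $G$.

\begin{lemma}\label{lem:two-components}
For every tetrahedron $\tau$ and every vertex $v\notin\tau$, the complex $(\lk v)[\tau]$ has at least two components.
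\end{lemma}

\begin{proof}
Put $C=K-\tau$. Suppose that $(\lk v)[\tau]$ is nonempty and connected. By Alexander duality in the sphere $\lk v$, all components of $\lk_Cv$ are contractible. As $G$ has no free factor $\ZZ$, they lie in different components of $C-v$, and $C$ is homotopy equivalent to the wedge of these components. All but one of them have at most $4$ vertices, so their groups are free and hence trivial. The last one has group $G$ and at most $9$ vertices, contrary to Theorem \ref{thm:n=9}.

Suppose that $\tau$ contains no neighbour of $v$. Walk from $\tau$ towards $v$ through tetrahedra that meet along triangles. The first one that contains a neighbour of $v$ contains exactly one, and this has just been excluded.
\end{proof}

\begin{lemma}\label{lem:flag}
Every edge of $K$ has degree at least $4$. Every $3$-cycle in a vertex link bounds a triangle of that link.
\end{lemma}

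\begin{proof}
If the link of an edge $cd$ is a $3$-cycle $abv$, then $(\lk v)[abcd]$ is connected, contrary to Lemma \ref{lem:two-components}.

Suppose that $L=\lk v$ has a $3$-cycle that bounds no triangle of $L$. Among the discs in $L$ that are bounded by a $3$-cycle and have interior vertices, choose $D$ with the fewest vertices. Since $L$ has at most $13$ vertices, $D$ has at most $8$. Capping $D$ with a triangle $\Delta$ gives a sphere $S$ in which every $3$-cycle bounds a triangle. It is not the boundary of a tetrahedron, because $L$ has no vertex of degree $3$.

There are exactly four such spheres, the $4$-connected planar triangulations on at most $8$ vertices. Three are the suspensions of cycles of length $4$, $5$ and $6$. The fourth is the snub disphenoid. It consists of two discs glued along the cycle $1234$, with triangles
\[
a12,\ a23,\ aa'3,\ a'34,\ a'41,\ aa'1\qquad\text{and}\qquad b23,\ b34,\ bb'4,\ b'41,\ b'12,\ bb'2.
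\]
So in each case $S$ is the union of two hemispheres with a chordless equator. Choose an edge of the equator disjoint from $\Delta$. Let $\sigma$ be the triangle on this edge in the hemisphere that does not contain $\Delta$. Then $\sigma$ is disjoint from $\Delta$. By inspection, every vertex of $S$ is adjacent to a vertex of $\sigma$.

Let $\tau=\sigma\cup\{w\}$ be the tetrahedron on $\sigma$ with $w\ne v$. By Lemma \ref{lem:two-components}, $w$ is a vertex of $L$ that is not adjacent in $L$ to any vertex of $\sigma$. Hence $w\notin D$, and the cycle $\partial\Delta$ separates $\sigma$ from $w$ in $L$. Thus $L-\tau$ is homotopy equivalent to a circle, and $\partial\Delta$ generates its fundamental group. In $K-\tau$ we can therefore replace the cone over $L-\tau$ with apex $v$ by the triangle $\Delta$, without changing the fundamental group. The result has $9$ vertices, contrary to Theorem \ref{thm:n=9}.
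\end{proof}

\begin{lemma}\label{lem:six}
Let $cd$ be an edge of degree at least $5$, and let $x_1,x_2,x_3,x_4$ be consecutive vertices of its link. Then $x_1x_2x_4$ and $x_1x_3x_4$ are not both triangles of $K$.
\end{lemma}

\begin{proof}
Suppose that they are, and let $S$ be the subcomplex induced on these six vertices. We first show that its facets are
\begin{equation}\label{eq:facets}
x_1x_2cd,\quad x_2cdx_3,\quad cdx_3x_4,\quad x_3x_4x_1,\quad x_4x_1x_2.
\end{equation}
Apply Lemma \ref{lem:two-components} to $\tau=x_2cdx_3$ and $v=x_1,x_4$. It shows that any further simplex of $S$ contains both $x_1$ and $x_4$. It also shows that $x_1x_2x_3$, and hence $x_1x_2x_3x_4$, is not in $K$. If $cx_1x_4\in K$, then $dx_1x_4$ is a $3$-cycle in $\lk c$. By Lemma \ref{lem:flag} the edge $cd$ would have degree $4$. The same applies to $dx_1x_4$, and this proves \eqref{eq:facets}.

Define $\theta\colon S\to\RR/5\ZZ$ by
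\[
x_1\mapsto0,\qquad x_2\mapsto1,\qquad c,d\mapsto2,\qquad x_3\mapsto3,\qquad x_4\mapsto4,
\]
mapping each facet affinely onto an arc of length $2$. Consider the five levels $S_t=\theta^{-1}(t)$ for $t=\frac12,\frac32,\ldots,\frac92$. Each is the union of two intersecting convex sets, so it is contractible. Each edge of $S$ crosses at most two levels.

The complex $S$ collapses onto the M\"obius band $S-d$, and hence onto a circle. Let $U$ be its regular neighbourhood bounded by the slice between $S$ and $Y=K-\{c,d,x_1,x_2,x_3,x_4\}$. Then $U$ is a solid torus or a solid Klein bottle. So $Y$ is connected and $\chi(Y)=0$. Let $p\colon U\to S$ and $q\colon\partial U\to Y$ be the projections given by normalizing barycentric coordinates. Each $D_t=p^{-1}(S_t)$ is a properly embedded nonseparating surface that deformation retracts onto $S_t$. Thus $D_t$ is a meridian disc of $U$.

It follows that, for each $t$, the group $G$ is obtained from $\pi_1(Y)$ by killing the loop $\gamma_t=q(\partial D_t)$. A simplex that meets $D_t$ has at most two vertices in $Y$, so $\gamma_t$ is a closed edge path. It visits a vertex $w$ once for each component of $S_t\cap\lk w$.

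By Lemma \ref{lem:one-relator}, $\pi_1(Y)\cong B_3$. Since $Y$ is a proper subcomplex of $K$, its tetrahedra can be collapsed through free triangles, without changing its graph. So Proposition \ref{prop:trefoil} applies and gives a set $T$ of three vertices of $Y$.

Let $w\in T$. The complex $Y-w$ is connected, because $Y$ has at least $27$ edges. Hence $\lk_Yw$ is connected, as $B_3$ has no free factor $\ZZ$. It is not simply connected, as $B_3$ does not occur on $7$ vertices. By Alexander duality in $\lk w$, the complex $S\cap\lk w$ has at least two components and has $H^1=0$. A spanning forest of it therefore has at most $6-2=4$ edges.

Each component of $S_t\cap\lk w$ is two-sided in $S\cap\lk w$. Since $H^1=0$, it separates the ends of any edge that it crosses, and so it meets the forest. The forest crosses the five levels at most $4\cdot2=8$ times. Hence the five loops $\gamma_t$ together visit $w$ at most $8$ times, and they visit $T$ at most $24$ times. One of them visits $T$ at most four times and is therefore short. This contradicts Lemma \ref{lem:short}.
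\end{proof}

\subsection{Counting tetrahedra}

Call a tetrahedron $\tau$ \emph{remote} from a vertex $v$ if $v\notin\tau$ and no edge of $\tau$ lies in $\lk v$. Let $N_v$ be the number of tetrahedra remote from $v$.

Let $\mu$ be the number of pairs of nonadjacent vertices. For such a pair, let $h(v,w)$ be the number of edges in $\lk v\cap\lk w$. Let $h$ be the sum of these numbers over all $\mu$ pairs.

\begin{proposition}\label{prop:upper}
We have $\sum_vN_v\le63+3\mu-h$.
\end{proposition}

\begin{proof}
Fix a tetrahedron $\tau$. For $v\notin\tau$ consider the edges of $\tau$ that lie in $\lk v$. If $ab$ and $bc$ are among them, then $vac$ is a $3$-cycle in $\lk b$, so $vabc$ is a tetrahedron by Lemma \ref{lem:flag}. By Lemma \ref{lem:two-components} the edges in question are then exactly those of $abc$. This happens for four vertices $v$, one for each face of $\tau$.

For each of the other six vertices we get no edge, one edge, or two opposite edges. Let $n_0,n_1,n_2$ count these three cases. Then $n_0+n_1+n_2=6$ and $n_1+2n_2+12=\sum_{e\subset\tau}(d(e)-2)$. Hence
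\begin{equation}\label{eq:n0}
n_0=n_2+\sum_{e\subset\tau}\big(5-d(e)\big).
\end{equation}

View the link of an edge $e$ as a polygon. Let $u(e)$ be the number of triangles of $K$ formed by one side and two diagonals of this polygon. A pair $(v,\tau)$ counted by $n_2$, with opposite edges $e$ and $e'$, contributes the triangle $v\cup e'$ to $u(e)$ and the triangle $v\cup e$ to $u(e')$. All triangles counted by $u$ arise in this way. Summing \eqref{eq:n0} over $\tau$ gives
\begin{equation}\label{eq:N}
\sum_vN_v=\sum_e\Big(\tfrac12u(e)-d(e)\big(d(e)-5\big)\Big).
\end{equation}

Let $m(e)$ be the number of diagonals of $\lk e$ that are not edges of $K$, so that $\sum_em(e)=h$. Call a diagonal \emph{long} if both arcs between its ends have length at least $3$. If $v,x,w$ are consecutive in $\lk e$, then Lemma \ref{lem:two-components} for $\tau=e\cup\{x,w\}$ shows that $vw\in K$. So every diagonal counted by $m(e)$ is long. Writing $d=d(e)$, we claim that
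\begin{equation}\label{eq:local}
\tfrac12u(e)-d(d-5)\le1-4(d-5)-m(e).
\end{equation}

If $d=4$, then $u(e)=m(e)=0$ and \eqref{eq:local} holds. If $d=5$, then $m(e)=0$. Each counted triangle uses two of the five diagonals, and by Lemma \ref{lem:six} no diagonal is used twice. So $u(e)\le2$, and \eqref{eq:local} holds again.

Let $d\ge6$. Each counted triangle contains one or two long diagonals. Distribute a unit charge equally among them. On each side of a long diagonal there are two possible triangles. If the arc on this side has length $3$, at most one of them is in $K$, by Lemma \ref{lem:six}. If the arc is longer, each of them has two long diagonals and contributes at most $\frac12$. So a long diagonal receives at most $2$, and it receives nothing if it is not an edge of $K$. There are $\frac12d(d-5)$ long diagonals, and hence $u(e)\le d(d-5)-2m(e)$. Now \eqref{eq:local} follows from $(d-5)(8-d)\le2$.

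Finally, $f_1=91-\mu$ and $f_3=f_1-14$, so $\sum_e(d(e)-5)=6f_3-5f_1=7-\mu$. By \eqref{eq:N} and \eqref{eq:local},
\[
\sum_vN_v\le(91-\mu)-4(7-\mu)-h=63+3\mu-h.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
For every vertex $v$ we have
\[
c(M)\le N_v-\frac12\sum_{w}\big(3-h(v,w)\big),
\]
where $w$ runs over the vertices other than $v$ that are not adjacent to $v$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:two-components}, every tetrahedron not containing $v$ contains at least two neighbours of $v$. Fix a vertex $w$ as in the sum. We claim that some edge $e_w$ joining $w$ to a neighbour of $v$ lies in at least $3-h(v,w)$ tetrahedra remote from $v$.

The tetrahedra at $w$ correspond to the triangles of $\lk w$. Such a tetrahedron is remote from $v$ unless its triangle has an edge in $\lk v$. So at most $2h(v,w)$ of them are not remote. If $h(v,w)\le1$, any edge from $w$ to a neighbour of $v$ will do, because its degree is at least $4$. If $h(v,w)=2$, note that $\lk w$ has minimum degree at least $4$, and thus at least $8$ triangles. So some tetrahedron at $w$ is remote, and we choose $e_w$ in it. For $h(v,w)\ge3$ any choice works.

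The edges at $v$ and the edges $e_w$ form a spanning tree of $K$. Take the $2$-skeleton of the dual cell decomposition, and remove the open $2$-cells dual to the edges of this tree. The result is an almost simple spine of $M$. For each edge $ab$ of $\lk v$, the $1$-cell dual to $vab$ is now a free face of the $2$-cell dual to $ab$. Collapse all these $2$-cells as well.

A true vertex of the resulting spine is the barycentre of a tetrahedron all six of whose dual $2$-cells remain. Such a tetrahedron is remote from $v$ and contains no edge $e_w$. A tetrahedron contains at most two of the vertices $w$, and hence at most two of the edges $e_w$. So at least $\frac12\sum_w(3-h(v,w))$ of the $N_v$ remote tetrahedra give no true vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:15}]
Sum the inequality of Proposition \ref{prop:lower} over all $14$ vertices. Each nonadjacent pair appears twice. Together with \eqref{eq:c5} and Proposition \ref{prop:upper} this gives
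\[
70\le14\,c(M)\le\sum_vN_v-(3\mu-h)\le63,
\]
a contradiction.
\end{proof}

\begin{remark}
The argument does not extend to $15$ vertices. Deleting a tetrahedron and one more vertex then leaves $10$ vertices, and by Example \ref{ex:ten} these can carry $\SL(2,5)$. So the proof of Lemma \ref{lem:two-components} already fails.
\end{remark}

\section{Further applications}\label{sec:applications}

\subsection{Acyclic complexes and free abelian groups}

A simply connected acyclic complex is contractible. Theorem \ref{thm:n=9} and Example \ref{ex:ten} therefore give the following, for complexes of any dimension.

\begin{corollary}
The least number of vertices of a $\ZZ$-acyclic simplicial complex that is not contractible is $10$.
\end{corollary}

In \cite[Section 5.2]{GMMP} it is shown that $9\le\KW(\ZZ^3)\le11$. Theorem \ref{thm:n=9} applied to the $3$-torus removes the first value.

\begin{corollary}
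The invariant $\KW(\ZZ^3)$ is $10$ or $11$.
\end{corollary}

\subsection{PL triangulations of manifolds}

Deleting the vertices of a facet from a closed combinatorial manifold of dimension $d\ge3$ preserves the fundamental group. So Theorem \ref{thm:n=9} raises the bound of \cite[Corollary 5.3]{GMMP} by one.

\begin{corollary}
A combinatorial homology $d$-sphere that is not simply connected has at least $d+11$ vertices.
\end{corollary}

This is of interest mainly for $d=4$. For $d=3$ Theorem \ref{thm:15} is stronger, and for $d\ge5$ the bound $3d+1$ of P.~Pave\v{s}i\'c \cite{Pavesic} is at least as good.

Finally, Theorem \ref{thm:15} extends the $4$-dimensional recognition criterion of \cite[Corollary 5.4]{GMMP} from links with $12$ vertices to links with $14$ vertices.

\begin{corollary}
If every vertex link of a $4$-dimensional simplicial complex is a homology $3$-sphere with at most $14$ vertices, then the complex is a combinatorial $4$-manifold.
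\end{corollary}

\end{document}
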